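\documentclass{amsart}
\usepackage{amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\epsilon}
\newcommand{\p}{\partial}
\newcommand{\lw}{\underline{w}}
\newcommand{\uw}{\overline{w}}
\newcommand{\lW}{\underline{W}}
\newcommand{\uW}{\overline{W}}

\begin{document}

\title[Flat thin free boundaries without Harnack inequality]{Regularity in the thin one-phase problem without Harnack inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of De Silva and Roquejoffre that flat free boundaries in the one-phase problem for the half Laplacian are $C^{1,\alpha}$. The proof needs no Harnack inequality and no solvability theory for the linearized problem, and it gives every $\alpha<1$.
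\end{abstract}
\maketitle

\section{Introduction}

The aim of this note is to derive the main theorem of De Silva and Roquejoffre \cite{DR} from elementary properties of harmonic functions. The theorem concerns non-negative functions $g(x,z)$ on the ball $B_1\subset\R^n\times\R$, even in $z$, which solve in the viscosity sense (see Section 2)
\begin{equation}\label{FB}
\begin{cases}
\Delta g=0 & \text{in } B_1^+(g):=B_1\setminus\{(x,0): g(x,0)=0\},\\[2pt]
\dfrac{\p g}{\p U}=1 & \text{on } F(g):=\p_{\R^n}\{x\in\mathcal B_1: g(x,0)>0\}\cap\mathcal B_1 .
\end{cases}
\end{equation}
Here $\mathcal B_\rho=B_\rho\cap\{z=0\}$, and
\[
U(t,z)=r^{1/2}\cos\frac\theta2,\qquad (t,z)=(r\cos\theta,r\sin\theta),\quad |\theta|\le\pi .
\]
The second line of \eqref{FB} asks that near $x_0\in F(g)$ the leading term of $g$ be $U((x-x_0)\cdot\nu,z)$, where $\nu$ is the unit normal to $F(g)$ pointing into the positivity set. The model solution is $U(x_n,z)$, also denoted by $U$.

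\begin{thm}\label{mainT}
Let $0<\alpha<1$. There is $\bar\eps>0$, depending only on $n$ and $\alpha$, with the following property. If a viscosity solution $g$ to \eqref{FB} satisfies
\begin{equation}\label{Flat1}
\|g-U\|_{L^\infty(B_1)}\le\bar\eps
\end{equation}
and
\begin{equation}\label{Flat2}
\{x\in\mathcal B_1: x_n\le-\bar\eps\}\subset\{x\in\mathcal B_1: g(x,0)=0\}\subset\{x\in\mathcal B_1: x_n\le\bar\eps\},
\end{equation}
then in $\mathcal B_{1/2}$ the set $F(g)$ is a $C^{1,\alpha}$ graph in the $e_n$-direction.
\end{thm}

Any fixed choice of $\alpha$ gives \cite[Theorem 1.1]{DR}. In fact one $\bar\eps$ serves for all $\alpha$, see Remark \ref{allalpha}.

Problem \eqref{FB} is the local form of the one-phase problem for $(-\Delta)^{1/2}$. It was introduced by Caffarelli, Roquejoffre and Sire \cite{CRS} as an analogue of the Bernoulli problem of \cite{AC,C}. After \cite{DR}, De Silva and Savin \cite{DS} proved that flat free boundaries are $C^{2,\alpha}$. The $C^{1,\alpha}$ theorem was extended to all fractional powers by De Silva, Savin and Sire \cite{DSS}, to a vectorial problem by De Silva and Tortone \cite{DT}, and to general kernels by Ros-Oton and Weidner \cite{RW}.

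These proofs follow the scheme of Savin \cite{S} and De Silva \cite{D}, and have two main parts. The first is a Harnack inequality for flat solutions, which makes their normalized deviations from $U$ compact. The second is a regularity theory for the limit problem, in our case
\begin{equation}\label{linear}
\Delta(U_n w)=0\quad\text{in }\{U>0\},\qquad w_r=0\quad\text{on } L:=\{x_n=z=0\}.
\end{equation}
In \cite{DR} one solves \eqref{linear} in a weighted Sobolev space, proves a second Harnack inequality and an expansion at $L$ for the variational solution, and identifies this solution with the viscosity solution. For minimal surfaces, Salib \cite{Sa} has given a version of the scheme which keeps the Harnack inequality and avoids compactness.

Our strategy keeps the compactness argument and dispenses with both parts. Write a sequence of $\eps_k$-flat solutions as $g_k=U(x_n+\eps_kw_k,z)$. Away from $L$, a subsequence of the $w_k$ converges by interior estimates for harmonic functions. A Fourier expansion in $\theta$ shows that the limit is $W_0(x',r)+o(r)$, with $W_0$ harmonic for $r>0$. On $L$ we have at first only a lower and an upper limit of the $w_k$. Reflect $W_0$ evenly, and complete it on $\{r=0\}$ by one or the other. A barrier shows that the lower completion is superharmonic and the upper one is subharmonic. Since they agree almost everywhere, the mean value inequalities force them to agree everywhere. This one step gives both the uniform convergence of the $w_k$ and the regularity of the limit.

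The computations are short because of the identity \eqref{boost}, which turns a multiple of $U$ into a horizontal shift of $U$. It takes the place of the boundary Harnack inequality and of the estimates in the Appendix of \cite{DR}.

Several ingredients are borrowed. The horizontal measurement of $g-U$, the sliding comparison principle and the rotationally symmetric barriers are adapted from \cite{DR}. It is also remarked there that \eqref{linear} is a Neumann problem for functions of $(x',r)$. Even reflection of the linearized problem is used in \cite{D}. The use of lower and upper limits in place of equicontinuity is due to Barles and Perthame \cite{BP}. Fourier expansion around the edge of a slit is classical (see for instance \cite{SY}), and the polynomial in Lemma \ref{hyp} is familiar from the thin obstacle problem \cite{ACS}. To our knowledge, what is new is the way these tools combine to give Theorem \ref{compact}.

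Section 2 contains the definitions and the comparison principle. In Section 3 we prove \eqref{boost} and construct the barriers. Section 4 contains the Fourier expansion, and Section 5 the compactness theorem. In Section 6 we deduce the improvement of flatness and Theorem \ref{mainT}.

\section{Definitions and basic lemmas}

We write $X=(x,z)=(x',x_n,z)$ with $x'\in\R^{n-1}$, and $(r,\theta)$ for the polar coordinates of $(x_n,z)$. Thus $L=\{r=0\}$. We fix $\alpha\in(0,1)$ and put $\beta=(3+\alpha)/2$, so that
\[
1+\alpha<\beta<2 .
\]
Constants depending only on $n$ and $\alpha$ are called universal, and $C$ denotes such a constant. A function $v$ touches $g$ from below (above) at $X_0$ if $v(X_0)=g(X_0)$ and $v\le g$ ($v\ge g$) near $X_0$.

\begin{defn}
Let $v\ge0$ be continuous and even in $z$ in a ball $B$ centered on $\{z=0\}$, and $C^2$ in $B^+(v)$. We call $v$ a strict subsolution if $\Delta v\ge0$ in $B^+(v)$, $F(v)$ is $C^2$, and at each $x_0\in F(v)$, with inner unit normal $\nu$,
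\[
v(x,z)=\lambda U((x-x_0)\cdot\nu,z)+o(|(x-x_0,z)|^{1/2})\quad\text{for some }\lambda>1 .
\]
For a strict supersolution we require instead $\Delta v\le0$ and $0<\lambda<1$.
\end{defn}

\begin{defn}\label{visc}
A continuous function $g\ge0$, even in $z$, is a viscosity solution to \eqref{FB} if it is harmonic in $B_1^+(g)$ and at no point of $F(g)$ is it touched from below by a strict subsolution or from above by a strict supersolution.
\end{defn}

\begin{rem}\label{rescale}
In \cite{DR} some test functions with $\lambda=1$ are admitted too; we do not need them. As in the proofs of \cite{DR}, the notion is local. Thus it is preserved by rotations in $x$, and by the rescalings $\rho^{-1/2}g(X_0+\rho X)$ with $X_0=(x_0,0)$ and $B_\rho(X_0)\subset B_1$.
\end{rem}

\begin{lem}[Comparison principle]\label{comp}
Let $g$ solve \eqref{FB}, and let $v_s$, $s_0\le s\le s_1$, be strict subsolutions in $B_1$ with $\{v_s(\cdot,0)>0\}=\{d_s>0\}$. Assume that $v_s(X)$ and $d_s(x)$ are continuous in all variables, and that each $d_s$ is smooth with $\nabla d_s\neq0$. Let $B\Subset B'\subset B_1$ be balls. If
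\[
v_{s_0}\le g\ \text{ in }B',\qquad v_s\le g\ \text{ in }B'\setminus B\ \text{ for all }s,
\]
then $v_{s_1}\le g$ in $B'$. The same holds for strict supersolutions, with these three inequalities reversed.
\end{lem}

\begin{proof}
The set of $s$ such that $v_s\le g$ in $B'$ is closed and contains $s_0$. We show that it is open. For such an $s$ we have $g>0$ on $\overline B\cap\{z=0,\ d_s\ge0\}$, since a zero of $g$ in this set would be a point of $F(g)$ where $v_s$ touches $g$ from below. By compactness, $g>0$ on $\overline B\cap\{z=0,\ d_{s'}\ge0\}$ for $s'$ near $s$. So $g$ is harmonic in $B\cap\{v_{s'}>0\}$, and the maximum principle in this set gives $v_{s'}\le g$.

For supersolutions, if $g\le v_s$ in $B'$, then for the same reason $v_s>0$ on the compact set $\overline B\cap\overline{\{z=0,\ g>0\}}$. This persists for $s'$ near $s$, and we apply the maximum principle in $B\cap\{g>0\}$.
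\end{proof}

\section{Properties of $U$}

With $r=\sqrt{t^2+z^2}$ we have $U(t,z)^2=(r+t)/2$. Hence $U$ is $\frac12$-H\"older continuous, and
\begin{equation}\label{Ufacts}
0\le U_t=\frac U{2r}\le\frac1{2\sqrt r},\qquad |z|\le2\sqrt r\,U .
\end{equation}
Moreover, for all $\sigma\in\R$,
\begin{equation}\label{boost}
e^{\sigma/2}\,U(t,z)=U(t\cosh\sigma+r\sinh\sigma,\ z).
\end{equation}
Indeed, $\bar t=t\cosh\sigma+r\sinh\sigma$ and $\bar r=r\cosh\sigma+t\sinh\sigma\ge0$ satisfy $\bar r^2-\bar t^{\,2}=z^2$ and $\bar r+\bar t=e^\sigma(r+t)$.

We call $g$ \emph{$\eps$-flat} in a ball if there
\[
U(x_n-\eps,z)\le g(X)\le U(x_n+\eps,z).
\]
The two results of this section are applications of \eqref{boost}.

\begin{lem}\label{hyp}
If $g$ solves \eqref{FB} and satisfies \eqref{Flat1}, \eqref{Flat2} with $\bar\eps$ small, then $g$ is $C\bar\eps$-flat in $B_{3/4}$.
\end{lem}

\begin{proof}
Let $U^\pm=U(x_n\pm\bar\eps,z)$, $f^+=g-U^+$ and $f^-=U^--g$. The function $g$ is subharmonic in $B_1$, being non-negative and harmonic where positive. So by our assumptions $f^\pm$ is subharmonic in $\{U^\pm>0\}$, $f^\pm\le0$ on $\{U^\pm=0\}$, and $f^\pm\le\bar\eps$. For $y\in\mathcal B_{3/4}$ the function
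\[
h^\pm=|x-y|^2-nz^2+3(n+1)U^\pm
\]
is harmonic in $\{U^\pm>0\}$. By \eqref{Ufacts}, $h^\pm\ge|x-y|^2+z^2$ in $B_1$, and so $h^\pm\ge1/64$ on $\p B_{7/8}$. The maximum principle gives $f^\pm\le64\bar\eps\, h^\pm$ in $B_{7/8}$. Taking $x=y$ we find
\[
(1-C\bar\eps)U^-\le g\le(1+C\bar\eps)U^+\quad\text{in }B_{3/4},
\]
and we conclude by \eqref{boost}.
\end{proof}

\begin{prop}[Barriers]\label{barrier}
Fix $K,b,S>0$ and $y'\in\R^{n-1}$, and let
\begin{equation}\label{q}
q(X)=-\frac K2|x'-y'|^2+(b+nKx_n)\,r .
\end{equation}
For each small $\eps\ne0$ there is a family $v_s$, $|s|\le S$, of the kind considered in Lemma \ref{comp}, such that
\begin{equation}\label{vs}
v_s(X)=U\big(x_n+\eps(q(X)+s)+O(\eps^2),\ z\big)\quad\text{in }B_1,
\end{equation}
uniformly in $X$ and $s$. The $v_s$ are strict subsolutions if $\eps>0$, and strict supersolutions if $\eps<0$.
\end{prop}

\begin{proof}
With $y=(y',0)$, set
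\[
d=d_s(x)=\eps s+\frac{1-|e_n-K\eps(x-y)|}{K\eps},\qquad \sigma=\eps(b+nKd),\qquad v_s=e^{\sigma/2}U(d,z).
\]
The function $d$ is the signed distance to a large sphere. In $\mathcal B_1$ it satisfies $|\nabla d|=1$ and
\[
d=x_n+\eps\Big(s-\frac K2|x'-y'|^2\Big)+O(\eps^2),\qquad \Delta d=-(n-1)K\eps+O(\eps^2).
\]
Thus \eqref{vs} follows from \eqref{boost}. In $\{v_s>0\}$, with $U$ and $U_t$ evaluated at $(d,z)$, we have $0<U\le CU_t$ by \eqref{Ufacts}. Therefore
\[
e^{-\sigma/2}\Delta v_s=nK\eps\,U_t+\frac{(nK\eps)^2}4U+\Big(U_t+\frac{nK\eps}2U\Big)\Delta d=\eps\,(K+O(\eps))\,U_t ,
\]
which has the sign of $\eps$. Finally, if $d(x_0)=0$ then $d=(x-x_0)\cdot\nu+O(|x-x_0|^2)$. Since $U$ is $\frac12$-H\"older continuous,
\[
v_s=e^{\eps b/2}\,U((x-x_0)\cdot\nu,z)+O(|x-x_0|),
\]
and $e^{\eps b/2}-1$ has the sign of $\eps$.
\end{proof}

\section{The linearized problem}

Let $u$ be a continuous function, even in $z$, which is harmonic for $|\theta|<\pi$ and vanishes for $\theta=\pm\pi$. By odd reflection it extends to a harmonic function of the cylindrical coordinates $(x',r,\theta)$, $\theta\in\R$, with
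\begin{equation}\label{sym}
u(x',r,-\theta)=u(x',r,\theta)=-u(x',r,\theta+2\pi).
\end{equation}
An example, in $\{r>0\}$, is $U_n=\p_{x_n}U=\frac12r^{-1/2}\cos\frac\theta2$. The next statement is all we need about the equation in \eqref{linear}. It involves no boundary condition on $L$.

\begin{prop}\label{fourier}
Let $u(x',r,\theta)$ be harmonic for $r>0$, $|x'|^2+r^2<1$, $\theta\in\R$. Assume \eqref{sym} and $|u|\le\frac12r^{-1/2}$. Then there is a function $W_0(x',r)$, harmonic in the half ball $\{r>0,\ |x'|^2+r^2<1\}\subset\R^n$, such that $|W_0|\le2$ and
\[
\Big|\frac u{U_n}-W_0(x',r)\Big|\le Cr^\beta\quad\text{in }B_{1/2}\cap\{U>0\}.
\]
\end{prop}

\begin{proof}
The function $f=2r^{1/2}u$ satisfies $|f|\le1$ and $\Delta_{x',r}f+r^{-2}(f_{\theta\theta}+\frac14f)=0$, where $\Delta_{x',r}=\Delta_{x'}+\p_{rr}$. By \eqref{sym},
\[
f=\sum_{j\ge0}W_j(x',r)\cos\big((j+\tfrac12)\theta\big),\qquad W_j=\frac1\pi\int_{-\pi}^{\pi}f\cos\big((j+\tfrac12)\theta\big)\,d\theta ,
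\]
and the coefficients solve
\begin{equation}\label{modes}
\Delta_{x',r}W_j-j(j+1)r^{-2}W_j=0 .
\end{equation}
In particular $W_0$ is harmonic and $|W_0|\le2$.

Let $j\ge1$ and $H=\{r>0,\ |x'|^2+r^2<(3/4)^2\}$. Interior estimates for $u$ in balls of radius $r/4$ give $|\p_\theta^3f|\le C$ over $H$. Hence $|W_j|\le C_1j^{-3}$ in $H$, with $C_1$ universal. For $|y'|<1/2$ and $\eta>0$ consider
\[
\psi=|x'-y'|^2+Mr^\beta+\frac\eta r,\qquad M=\frac{2n}{2-\beta(\beta-1)}\ge1 .
\]
In $H$ we have $\Delta_{x',r}\psi-2r^{-2}\psi\le2(n-1)-2nr^{\beta-2}<0$, so $\psi$ is a positive supersolution of \eqref{modes}. Also $\psi\ge1/16$ on the spherical part of $\p H$ and near $\{r=0\}$. By the maximum principle, $|W_j|\le16C_1j^{-3}\psi$ in $H$. Taking $x'=y'$ and $\eta\to0$, we get $|W_j|\le Cj^{-3}r^\beta$ in $H\cap\{|x'|<1/2\}$.

Since $u/U_n=f/\cos\frac\theta2$ and $|\cos((j+\frac12)\theta)|\le(2j+1)\cos\frac\theta2$ for $|\theta|\le\pi$, we conclude that
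\[
\Big|\frac u{U_n}-W_0\Big|\le\sum_{j\ge1}(2j+1)|W_j|\le Cr^\beta .\qedhere
\]
\end{proof}

\section{Compactness}

In this section $g_k$ is a sequence of solutions to \eqref{FB} which are $\eps_k$-flat in $B_1$, with $0<\eps_k\to0$. For $z\ne0$ the function $U(\cdot,z)$ is strictly increasing, so
\begin{equation}\label{wk}
g_k(X)=U(x_n+\eps_kw_k(X),\ z)
\end{equation}
defines a single-valued function $w_k:B_1\setminus\{z=0\}\to[-1,1]$. Statements about $w_k$ refer to points with $z\neq0$. The inequalities for $g_k$ that they imply extend to $\{z=0\}$ by continuity.

\begin{thm}[Compactness]\label{compact}
A subsequence of the $w_k$ converges uniformly in $B_{1/4}$ to a function $w\in C(B_{1/4})$ which satisfies
\begin{equation}\label{wreg}
|w(X)-w(0)-a\cdot x'|\le C_0|X|^\beta\quad\text{in }B_{1/4},
\end{equation}
with $a\in\R^{n-1}$, $|a|\le C_0$ and $C_0$ universal.
\end{thm}

The proof rests on three lemmas.

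\begin{lem}\label{away}
Along a subsequence, $w_k$ converges locally uniformly in $B_1\setminus L$ to a continuous function. In $\{U>0\}$ the limit equals $u/U_n$, with $u$ as in Proposition \ref{fourier}.
\end{lem}

\begin{proof}
In $B_1\cap\{r>\eps_k\}$, flatness implies that $g_k$ is positive for $|\theta|<\pi$ and vanishes for $\theta=\pm\pi$. So in this region $u_k=(g_k-U)/\eps_k$ extends to a harmonic function satisfying \eqref{sym}. By flatness and \eqref{Ufacts}, $|u_k|\le\frac12(r-\eps_k)^{-1/2}$. Hence a subsequence converges with all derivatives, locally in $\{r>0\}$, to a function $u$ as in Proposition \ref{fourier}.

The functions $u_k$ and $u$ are even in $\theta$ and vanish at $\theta=\pm\pi$, where $\cos\frac\theta2$ has simple zeros. Thus $u_k/U$ and $u/U$ extend continuously to $B_1\setminus L$, and $u_k/U\to u/U$ locally uniformly there. On compact subsets of $B_1\setminus L$ we can therefore write $g_k=e^{\sigma_k/2}U$ with $\sigma_k=2\eps_ku/U+o(\eps_k)$. By \eqref{boost},
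\[
w_k=\frac{x_n(\cosh\sigma_k-1)+r\sinh\sigma_k}{\eps_k}\ \longrightarrow\ \frac{2ru}U=\frac u{U_n}.\qedhere
\]
\end{proof}

We pass to this subsequence, and define at every $X\in B_1$
\[
\lw(X)=\liminf_{k\to\infty,\ Y\to X}w_k(Y),\qquad \uw(X)=\limsup_{k\to\infty,\ Y\to X}w_k(Y).
\]
Then $-1\le\lw\le\uw\le1$, the functions $\lw$ and $-\uw$ are lower semicontinuous, and $\lw=\uw$ outside $L$. The free boundary condition enters only through the next lemma.

\begin{lem}\label{touch}
If $q$ is of the form \eqref{q}, then neither $\lw-q$ nor $-\uw-q$ has a strict local minimum in $B_1$.
\end{lem}

\begin{proof}
Suppose that $\lw-q$ has a strict local minimum at $X_0$, with value $m$. By semicontinuity there are balls $B\Subset B'\Subset B_1$ centered at $X_0$, and $\delta\in(0,1)$, such that $\lw\ge q+m+3\delta$ on the compact set $\overline{B'}\setminus B$. Hence for large $k$
\[
w_k\ge q+m+2\delta\quad\text{in }B'\setminus B .
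\]
Take the barriers $v_s$ of Proposition \ref{barrier} with $\eps=\eps_k$ and $S=3+\sup_{B_1}|q|$. We compare \eqref{vs} with \eqref{wk}. For large $k$ we have $v_s\le g_k$ in $B'\setminus B$ whenever $-S\le s\le m+\delta$, and $v_{-S}\le g_k$ in $B'$ because $w_k\ge-1$. Lemma \ref{comp} gives $v_{m+\delta}\le g_k$ in $B'$, that is, $w_k\ge q+m+\delta+O(\eps_k)$ in $B'$. Thus $(\lw-q)(X_0)\ge m+\delta$, a contradiction.

For $-\uw-q$, apply the same argument to $-w_k$, using the supersolutions given by $\eps=-\eps_k$.
\end{proof}

Let $W_0$ be the function associated to $u$ by Proposition \ref{fourier}. On the full ball $D=\{(x',t)\in\R^n:|x'|^2+t^2<1/4\}$ define
\[
\lW(x',t)=\begin{cases}W_0(x',|t|),&t\ne0,\\ \lw(x',0,0),&t=0,\end{cases}
\qquad
\uW(x',t)=\begin{cases}W_0(x',|t|),&t\ne0,\\ \uw(x',0,0),&t=0.\end{cases}
\]
By Lemma \ref{away} and Proposition \ref{fourier},
\begin{equation}\label{close}
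|\lw(X)-\lW(x',r)|+|\uw(X)-\uW(x',r)|\le Cr^\beta\quad\text{for all }X\in B_{1/2}.
\end{equation}
In particular $\lW$ and $-\uW$ are lower semicontinuous.

\begin{lem}\label{super}
The functions $\lW$ and $-\uW$ are superharmonic in $D$.
\end{lem}

\begin{proof}
We treat $\lW$; the other case is identical. If the claim fails, there are a ball $G\Subset D$ and a harmonic function $h\in C(\overline G)$ such that $\lW-h$ is non-negative on $\p G$ and negative somewhere in $G$. For small $b>0$, the minimum over $\overline G$ of
\[
\Phi=\lW-h-3b|t|
\]
is then not attained on $\p G$. Nor is it attained where $t\ne0$. Indeed $\Phi$ is harmonic there, so it would equal its minimum on a whole component of $G\setminus\{t=0\}$, and by semicontinuity at some point of $\p G$. So $\Phi$ has a minimum at a point $(x_0',0)\in G$.

Let $X_0=(x_0',0,0)$ and $p=\nabla_{x'}h(x_0',0)$. We average the two inequalities $\Phi(x',\pm r)\ge\Phi(x'_0,0)$ and expand $h$. The terms containing $h_t$ cancel, and for some $N>0$ we get, near $(x_0',0)$,
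\[
\lW(x',r)\ge\lw(X_0)+p\cdot(x'-x_0')+3br-N(|x'-x_0'|^2+r^2).
\]
Since $\beta>1$, it follows from \eqref{close} that near $X_0$
\[
\lw(X)\ge\lw(X_0)+p\cdot(x'-x_0')-N|x'-x_0'|^2+2br .
\]
Define $q$ by \eqref{q}, with this $b$, $K=2N+2$ and $y'=x_0'+p/K$. Then
\[
(\lw-q)(X)-(\lw-q)(X_0)\ge|x'-x_0'|^2+(b-nKx_n)\,r>0
\]
for $X\ne X_0$ close to $X_0$. This contradicts Lemma \ref{touch}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{compact}]
The functions $\lW\le\uW$ agree outside the null set $\{t=0\}$. If $G\Subset D$ is a ball with center $\xi$, Lemma \ref{super} gives
\[
\uW(\xi)\le\frac1{|G|}\int_G\uW=\frac1{|G|}\int_G\lW\le\lW(\xi).
\]
So $\lW=\uW=:W$, and $W$ is harmonic in $D$. Consequently $\lw=\uw=:w$ in all of $B_{1/2}$. By the definition of $\lw$ and $\uw$, this means that $w$ is continuous and that $w_k\to w$ uniformly on compact subsets of $B_{1/2}$.

Since $W$ is harmonic, even in $t$ and bounded by $2$, the vector $a=\nabla_{x'}W(0)$ satisfies $|a|\le C$ and $|W(x',r)-W(0)-a\cdot x'|\le C|X|^2$ in $B_{1/4}$. Together with \eqref{close} this proves \eqref{wreg}.
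\end{proof}

\section{Improvement of flatness}

The rest of the argument is the standard one. Fix a universal $\rho\in(0,1/4)$ with $C_0\rho^\beta\le\frac12\rho^{1+\alpha}$.

\begin{thm}[Improvement of flatness]\label{iflat}
There is a universal $\eps_0>0$ with the following property. Let $g$ solve \eqref{FB}, with $0\in F(g)$, and be $\eps$-flat in $B_1$ for some $0<\eps\le\eps_0$. Then
\begin{equation}\label{better}
U(x\cdot\nu-\eps\rho^{1+\alpha},z)\le g(X)\le U(x\cdot\nu+\eps\rho^{1+\alpha},z)\quad\text{in }B_\rho
\end{equation}
for a unit vector $\nu\in\R^n$ with $|\nu-e_n|\le C_0\eps$.
\end{thm}

\begin{proof}
Otherwise there are counterexamples $g_k$ with $\eps_k\to0$, and we apply Theorem \ref{compact} to them. If $w(0)>0$, then \eqref{wk} gives $g_k(0)>0$ for large $k$. If $w(0)<0$, it shows that $g_k(\cdot,0)$ vanishes near $0$. Both contradict $0\in F(g_k)$, so $w(0)=0$.

The vectors $\nu_k=(\eps_ka,1)/|(\eps_ka,1)|$ satisfy $|\nu_k-e_n|\le C_0\eps_k$ and $x\cdot\nu_k=x_n+\eps_ka\cdot x'+O(\eps_k^2)$. By \eqref{wreg}, for large $k$,
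\[
|x_n+\eps_kw_k(X)-x\cdot\nu_k|\le\eps_k\big(C_0\rho^\beta+o(1)\big)\le\eps_k\rho^{1+\alpha}\quad\text{in }B_\rho .
\]
So $g_k$ satisfies \eqref{better}, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{mainT}]
Let $x_0\in F(g)\cap\mathcal B_{5/8}$ and $X_0=(x_0,0)$. By \eqref{Flat2}, $|x_0\cdot e_n|\le\bar\eps$. So by Lemma \ref{hyp} the solution $\sqrt8\,g(X_0+X/8)$ is $\eps$-flat in $B_1$ with $\eps=C\bar\eps$, and $\eps\le\eps_0$ if $\bar\eps$ is small.

We iterate Theorem \ref{iflat}, using Remark \ref{rescale}. The rescaling of $g$ from $B_{\rho^m/8}(X_0)$ to $B_1$ is then $\eps\rho^{m\alpha}$-flat in a direction $\nu_m$, where $\nu_0=e_n$ and $|\nu_{m+1}-\nu_m|\le C_0\eps\rho^{m\alpha}$. Hence $\nu_m$ converges to a unit vector $\nu(x_0)$, with $|\nu_m-\nu(x_0)|\le C\bar\eps\rho^{m\alpha}$. At each scale, flatness confines $F(g)$ to a strip, and we obtain
\begin{equation}\label{pointwise}
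|\nu(x_0)-e_n|\le C\bar\eps,\qquad |(x-x_0)\cdot\nu(x_0)|\le C\bar\eps\,|x-x_0|^{1+\alpha}\quad\text{for all }x\in F(g).
\end{equation}
(For $|x-x_0|\ge1/8$ the second bound follows from the first and \eqref{Flat2}.)

By \eqref{Flat2}, each line parallel to $e_n$ with $|x'|<9/16$ meets $F(g)$, and only inside $\mathcal B_{5/8}$. By \eqref{pointwise}, for small $\bar\eps$, any two points $x,x_0\in F(g)\cap\mathcal B_{5/8}$ satisfy $|(x-x_0)\cdot e_n|\le|x'-x_0'|$. So over $\{|x'|<9/16\}$ the set $F(g)$ is the graph of a Lipschitz function $\gamma$. Again by \eqref{pointwise}, at each $x_0'$ the function $\gamma$ differs from an affine function by at most $C\bar\eps|x'-x_0'|^{1+\alpha}$. For two points of $\{|x'|\le1/2\}$ at distance $\ell$, the two affine functions differ by at most $C\bar\eps\ell^{1+\alpha}$ on a ball of radius $\ell/16$, so their gradients differ by at most $C\bar\eps\ell^\alpha$. Thus $\|\gamma\|_{C^{1,\alpha}(\{|x'|\le1/2\})}\le C\bar\eps$.
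\end{proof}

\begin{rem}\label{allalpha}
Let $\bar\eps$ be the constant for $\alpha=1/2$. The proof shows that at each point of $F(g)\cap\mathcal B_{5/8}$, suitable rotated rescalings of $g$ are $\eps$-flat with $\eps$ as small as we wish. Since $U^2$ is $1$-Lipschitz, they satisfy \eqref{Flat1} and \eqref{Flat2} with $\sqrt\eps$ in place of $\bar\eps$. So this single $\bar\eps$, which depends only on $n$, gives $C^{1,\alpha}$ regularity in $\mathcal B_{1/2}$ for every $\alpha<1$.
\end{rem}

\begin{thebibliography}{DSS}

\bibitem[AC]{AC} H. W. Alt, L. A. Caffarelli, \emph{Existence and regularity for a minimum problem with free boundary}, J. Reine Angew. Math. 325 (1981), 105--144.

\bibitem[ACS]{ACS} I. Athanasopoulos, L. A. Caffarelli, S. Salsa, \emph{The structure of the free boundary for lower dimensional obstacle problems}, Amer. J. Math. 130 (2008), 485--498.

\bibitem[BP]{BP} G. Barles, B. Perthame, \emph{Exit time problems in optimal control and vanishing viscosity method}, SIAM J. Control Optim. 26 (1988), 1133--1148.

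\bibitem[C]{C} L. A. Caffarelli, \emph{A Harnack inequality approach to the regularity of free boundaries. Part II: Flat free boundaries are Lipschitz}, Comm. Pure Appl. Math. 42 (1989), 55--78.

\bibitem[CRS]{CRS} L. A. Caffarelli, J.-M. Roquejoffre, Y. Sire, \emph{Variational problems with free boundaries for the fractional Laplacian}, J. Eur. Math. Soc. 12 (2010), 1151--1179.

\bibitem[D]{D} D. De Silva, \emph{Free boundary regularity for a problem with right hand side}, Interfaces Free Bound. 13 (2011), 223--238.

\bibitem[DR]{DR} D. De Silva, J.-M. Roquejoffre, \emph{Regularity in a one-phase free boundary problem for the fractional Laplacian}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 29 (2012), 335--367.

\bibitem[DS]{DS} D. De Silva, O. Savin, \emph{$C^{2,\alpha}$ regularity of flat free boundaries for the thin one-phase problem}, arXiv:1111.2513.

\bibitem[DSS]{DSS} D. De Silva, O. Savin, Y. Sire, \emph{A one-phase problem for the fractional Laplacian: regularity of flat free boundaries}, arXiv:1401.6443.

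\bibitem[DT]{DT} D. De Silva, G. Tortone, \emph{A vectorial problem with thin free boundary}, arXiv:2010.05782.

\bibitem[RW]{RW} X. Ros-Oton, M. Weidner, \emph{Improvement of flatness for nonlocal free boundary problems}, arXiv:2404.15975.

\bibitem[Sa]{Sa} A. Salib, \emph{On the viscosity linearization method without compactness}, arXiv:2403.18860.

\bibitem[S]{S} O. Savin, \emph{Small perturbation solutions for elliptic equations}, Comm. Partial Differential Equations 32 (2007), 557--578.

\bibitem[SY]{SY} O. Savin, H. Yu, \emph{Half-space solutions with $7/2$ frequency in the thin obstacle problem}, arXiv:2109.06399.

\end{thebibliography}

\end{document}
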